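# Approximating Two-Way Transducers by One-Way Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance of a two-way transducer from one-way definability is the least $k$ such that some one-way transducer gets within $k$ edits of the correct output on every input. For the Levenshtein and Hamming distances, we show that this number is computable, together with a one-way transducer attaining it. Deciding whether it is finite is PSPACE-complete. When it is infinite, every one-way transducer makes a linear number of errors on infinitely many inputs.

These results rest on a characterisation in terms of the words that loops produce out of order. It follows that approximate determinisation is decidable for two-way transducers.

## 1 Introduction

A two-way transducer may return to any part of its input while writing its output. The functions computed in this way are called *regular*. They are exactly the functions definable in monadic second-order logic (MSO) [7], and they include copying, reversal and the exchange of two factors. One-way transducers read the input once and compute the smaller class of *rational* functions. It is decidable whether a regular function is rational [8, 2]. A negative answer, however, does not say whether the function misses the class by one letter or by most of its output.

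Consider the regular functions in Table 1, none of which is rational. The function $f_1$ is one substitution away from $a^n\#a^m\mapsto a^{n+m+1}$. Deleting the letter $c$ makes $f_2$ rational, but no bounded number of substitutions does. The function $f_3$ exchanges blocks of different letters and cannot be approximated. In $f_4$ each block is harmless, but the errors accumulate.

| Function | Levenshtein | Hamming |
|---|---|---|
| $f_1: a^n\#a^m\mapsto a^mba^n$ | $1$ | $1$ |
| $f_2: a^n\#a^m\mapsto (ab)^mc(ab)^n$ | $1$ | $\infty$ |
| $f_3: a^n\#a^m\mapsto b^ma^n$ | $\infty$ | $\infty$ |
| $f_4: w_1;\cdots;w_r\mapsto f_1(w_1);\cdots;f_1(w_r)$ | $\infty$ | $\infty$ |

*Table 1. Distance to the nearest rational function.*

We study the following question: *given a two-way transducer, how well can a one-way transducer approximate it?* We characterise when the distance to the rational functions is finite, and show that any sublinear error can be improved to a constant one (Theorem 7). Finiteness is PSPACE-complete (Theorem 8), and the exact distance is computable (Theorem 9). To our knowledge, even the decidability of finiteness was open.

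The obstruction is an *inversion*: two loops whose outputs appear in the opposite order to the loops themselves. For the Levenshtein distance, the two outputs must have conjugate primitive roots. For the Hamming distance, they must also be in phase. If the inversion lies on a cycle, and so can be repeated, the whole factor that it spans must be periodic.

Under these conditions, the out-of-order parts of any output are periodic except at boundedly many places. A one-way transducer can then produce them by counting modulo the period. To find the exact distance, we show that an optimal approximation never needs to do more than repair those places.

### 1.1 Related Work

Filiot, Gauwin, Reynier and Servais [8] proved that exact one-way definability is decidable. Baschenis, Gauwin, Muscholl and Puppis [2] gave a 2EXPSPACE algorithm, based on a characterisation by periodicity of all inversions. We take the notion of inversion and the pumping of idempotent loops from their work. Out-of-order output is also studied, in the origin semantics, in [4].

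Aiswarya, Manuel and Sunny [1] defined the edit distance between two functions and computed it for two given rational functions. They showed that finiteness of the Levenshtein distance is governed by conjugacy of loop outputs, and Lemma 11 below adapts their argument. Later work treats the complexity of the Hamming case [5] and finite-valued transducers [12]. In these papers both transducers are given and both are one-way.

Filiot, Jecker, Madnani and Sunny [9] introduced approximate class membership for transducers. They decide whether a rational function is at finite distance from a sequential one. Our three conditions are modelled on their approximate, Hamming and strongly connected twinning properties. Their conditions compare two one-way runs, whereas ours concern the order of the output within one two-way run.

### 1.2 Organisation of the Paper

Section 2 fixes notation. Section 3 introduces the problems and the conditions on inversions, and states the results. Section 4 proves the characterisation and the complexity bound, and Section 5 computes the distance. Section 6 lists remaining questions.

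## 2 Preliminaries

### 2.1 Transducers

A *two-way transducer* reads $\vdash w\dashv$, where $w\in\Sigma^*$. At each step it changes state, appends a word over $\Gamma$ to its output and moves its head. A successful run starts on $\vdash$ in an initial state and leaves $\dashv$ to the right in a final state. Transducers may be nondeterministic, but we assume that they compute partial functions. A function is *rational* if some transducer for it never moves left, and *sequential* if this transducer can also be taken deterministic.

We use two classical facts. First, every rational function $g$ has a *bimachine* [6]. This consists of a morphism $\mu$ into a finite monoid and a map $\omega$ such that, for $w\in\mathrm{dom}(g)$ and $\vdash w\dashv\;=a_1\cdots a_n$,

$$g(w)=\prod_{t=1}^n\omega\big(\mu(a_1\cdots a_{t-1}),\,a_t,\,\mu(a_{t+1}\cdots a_n)\big).$$

Second, suppose that a function with regular domain concatenates one word of bounded length per input position, and that MSO formulas specify these words. Then the function is effectively rational. Indeed, a one-way transducer can guess the words and check its guess using Büchi's theorem.

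### 2.2 Words and Edit Distances

A word $v$ has *period* $p$ if $v[i]=v[i+p]$ whenever both positions exist. Deleting a factor whose length is a multiple of $p$ preserves the period $p$. If two factors of period $p$ overlap in at least $p$ letters, their union has period $p$.

Two words are *conjugate* if they are cyclic shifts of each other. If every power of $x\ne\epsilon$ is a factor of a power of $X$, then $x$ and $X$ have conjugate primitive roots, by the theorem of Fine and Wilf.

The Levenshtein distance $d_l$ counts insertions, deletions and substitutions. The Hamming distance $d_h\ge d_l$ counts substitutions only, and is infinite on words of different lengths. Throughout, $d\in\{d_l,d_h\}$. An edit destroys at most one member of a family of disjoint factors. Hence, of $m$ disjoint factors, at least $m-k$ *survive* any $k$ edits, in their original order.

## 3 Distance to the Rational Functions

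### 3.1 The Problems

For functions with the same domain, let $d(f,g)=\sup_w d(f(w),g(w))$. They are *close* if this is finite. We call $g$ a *sublinear approximation* of $f$ if, for every $\varepsilon>0$, we have $d(f(w),g(w))\le\varepsilon|w|$ for all but finitely many $w$ in the domain.

**Definition 1.** Let $\mathrm{dist}_d(f)$ be the least value of $d(f,g)$ over all rational $g$ with the same domain as $f$.

Given a two-way transducer for $f$, we ask whether $\mathrm{dist}_d(f)$ is finite, and what its value is.

### 3.2 Gap Automata

We present crossing sequences in a form that goes back to Rajlich [13]. After a prefix of the input has been read, the output is known except for some gaps, which the rest of the input fills.

**Definition 2.** A *gap automaton* $\mathcal G$ is a trim nondeterministic automaton reading words $\vdash w\dashv$, in which every state has a *rank*. Initial states have rank $1$ and final states have rank $0$. A transition from rank $m$ to rank $m'$ carries a substitution $h$ from the *gaps* $\square_1,\dots,\square_m$ to words over $\Gamma\cup\{\square_1,\dots,\square_{m'}\}$. The word $h(\square_1)\cdots h(\square_m)$ must contain each of $\square_1,\dots,\square_{m'}$ once, in this order.

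For a path $\rho$, let $h_\rho$ apply the substitutions of its transitions in turn. The *form* of $\rho$ is $h_\rho(\square_1)\,|\cdots|\,h_\rho(\square_m)$, where $|$ is a separator. The form of an accepting path is a word over $\Gamma$, called its *output*. We say that $\mathcal G$ *computes* $f$ if it accepts the domain of $f$ and every accepting path on $w$ outputs $f(w)$.

**Proposition 3.** *Every two-way transducer has an equivalent gap automaton of polynomial rank. Its states and transitions have descriptions of polynomial size and are recognisable in polynomial space.*

*Proof.* Every input in the domain has a successful run that never crosses a boundary between cells twice in the same state and direction. Take the crossing sequences of such runs as states. The gaps at a boundary stand for the maximal portions of the run to its right, omitting the empty portion after $\dashv$.

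A transition is a set of steps on one cell that is consistent with the two adjacent crossing sequences. It maps $\square_j$ to the output of those steps that belong to the $j$-th portion, with a gap for each excursion further right. Accepting paths correspond to the successful runs above and have the same outputs. Trimming is a reachability test. ∎

Fix a gap automaton $\mathcal G$ computing $f$. Let $c$ be its largest rank, and let $b$ bound the number of letters produced by one transition. The *origin* of an output letter is the index of the transition that produces it. At time $t$, that is, after $t$ transitions, a letter is *early* if its origin is at most $t$, and *late* otherwise. The late letters form at most $c$ intervals of the output.

### 3.3 Loops and Inversions

The *parent map* of a path $\rho$ sends $i$ to $j$ when $\square_i$ occurs in $h_\rho(\square_j)$. A *loop* is a nonempty cycle $L$ whose parent map $\pi$ is idempotent.

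If $j$ is not fixed by $\pi$, it is not in the image of $\pi$, so $h_L(\square_j)\in\Gamma^*$. If $j$ is fixed, then $h_L(\square_j)=u\,\square_j\,u'$, and no gap of $u$ or $u'$ is fixed. So $x=h_L(u)$ and $x'=h_L(u')$ belong to $\Gamma^*$.

Suppose that $L$ occurs in a path $\rho$. Put brackets around the fixed gap $\square_j$ at the start of $L$, and carry them through the remaining substitutions. Their places in the form of $\rho$ are the *left* and *right sites* of $L$ at $j$, and their *words* are $x$ and $x'$. Brackets placed at different times are properly nested. Thus the sites of disjoint loops are linearly ordered, even when no letter separates them. The *signature* of a site consists of the state of $L$, the map $\pi$, the index $j$ and the side.

Let $K_1,\dots,K_r$ be consecutive loops with the same state and parent map, and write $h_{K_a}(\square_j)=u_a\square_ju_a'$. Then

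$$h_{K_1\cdots K_r}(\square_j)=x_1\cdots x_{r-1}\;u_r\square_ju_r'\;x'_{r-1}\cdots x'_1, \tag{1}$$

where $x_a=h_{K_{a+1}}(u_a)$ and $x'_a=h_{K_{a+1}}(u'_a)$.

The word $x_a\in\Gamma^*$ is produced by $K_aK_{a+1}$ and is the factor between the left sites of $K_a$ and $K_{a+1}$. The product $K_1\cdots K_r$ is a loop with the same sites as $K_1$, and its left word begins with $x_1\cdots x_{r-1}$. The right side is symmetric. Taking all $K_a$ equal gives the following lemma.

**Lemma 4.** *Replace disjoint loops $L_1,\dots,L_r$ of a path by $L_1^{n_1+1},\dots,L_r^{n_r+1}$. The effect on the form is to insert, at each site of $L_a$, the $n_a$-th power of its word.*

Suppose that a site has word $x\neq\epsilon$ and is preceded by $s$ symbols. Its *pattern* is the map $\varphi:\mathbb Z\to\Gamma$ of period $|x|$ with $\varphi(s+i)=x[i]$ for $1\le i\le|x|$.

**Definition 5.** An *inversion* of a path consists of a site of a loop $L_1$, with word $x\ne\epsilon$, and a site of a later, disjoint loop $L_2$, with word $y\neq\epsilon$. The site of $L_2$ must precede the site of $L_1$, and the factor $\beta$ between them must belong to $\Gamma^*$. The inversion is

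- *conjugate* if the two patterns are shifts of each other, that is, if $x$ and $y$ have conjugate primitive roots;
- *aligned* if the two patterns are equal;
- *periodic* if the two patterns are equal and $\beta$ agrees with them.

Equivalently, it is periodic if $y^{|x|}\beta x^{|y|}$ has period $|x||y|$. We consider three conditions on $\mathcal G$.

- **(C)** Every inversion of an accepting path is conjugate.
- **(H)** Every inversion of an accepting path is aligned.
- **(S)** Every inversion of a cycle is periodic.

For each signature $\sigma$ that admits a nonempty word, let $\Lambda_\sigma$ be the lexicographically first of the shortest loops giving one. Call this word $z_\sigma$, and put $p_\sigma=|z_\sigma|$. Let $P$ be the least common multiple of all the $p_\sigma$.

**Lemma 6.** *Assume (C). If a site of signature $\sigma$ belongs to an inversion of an accepting path, its pattern has period $p_\sigma$, and hence period $P$.*

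*Proof.* The order of the two sites depends only on their signatures and on the parent map of the path between the loops. So each loop can be replaced by any loop with the same state and parent map, provided its word stays nonempty.

Let $\tau$ be the other signature. Replace the other loop by $\Lambda_\tau$, and then the given loop by $\Lambda_\sigma$. By (C), the given word, $z_\tau$ and $z_\sigma$ have conjugate primitive roots. ∎

### 3.4 Decidability Results

**Theorem 7.** *The following are equivalent.*

1. *$\mathrm{dist}_d(f)$ is finite.*
2. *$f$ has a rational sublinear approximation with respect to $d$.*
3. *$\mathcal G$ satisfies (C) and (S) if $d=d_l$, and (H) and (S) if $d=d_h$.*

**Theorem 8.** *Given a two-way transducer for $f$, deciding whether $\mathrm{dist}_d(f)$ is finite is PSPACE-complete.*

**Theorem 9.** *Given a two-way transducer for $f$, one can compute $\mathrm{dist}_d(f)$ and, when it is finite, a one-way transducer attaining it.*

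**Corollary 10.** *It is decidable whether a regular function is close to a sequential function.*

*Proof.* Sequential functions are rational, so reject if $\mathrm{dist}_d(f)=\infty$. Otherwise compute a rational $g$ close to $f$. By the triangle inequality, $f$ is close to a sequential function exactly when $g$ is. For rational functions this is decidable for both distances [9]. ∎

## 4 Closeness to a Rational Function

In Theorem 7, the implication $1\Rightarrow2$ is immediate. Section 4.1 proves $2\Rightarrow3$, Sections 4.2 and 4.3 prove $3\Rightarrow1$, and Section 4.4 proves Theorem 8.

### 4.1 Linear Lower Bounds

Let $g$ be a rational sublinear approximation of $f$ for $d_l$. This includes the case of $d_h$. Fix a bimachine for $g$, and choose $e\ge1$ such that all $e$-th powers in its monoid are idempotent.

Let $L_1,\dots,L_r$ be disjoint loops of a path $\rho$, listed in order, and let $N$ be a positive multiple of $e$. Write $\rho(n_1,\dots,n_r)$ for the path in which each $L_a$ is replaced by $L_a^{1+N(n_a+2)}$. The middle $n_a$ copies of $L_a^N$ all have the same left and right contexts in the monoid. So, if $\rho$ is accepting, $g$ maps the input of this path to

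$$\gamma_0X_1^{n_1}\gamma_1\cdots X_r^{n_r}\gamma_r, \tag{2}$$

for words $\gamma_a,X_a$ that do not depend on the exponents. Let $\lambda_a$ be the total length of the words of the sites of $L_a$.

**Lemma 11.** *We have $|X_a|=N\lambda_a$. Every nonempty word of a site of $L_a$ has a primitive root conjugate to that of $X_a$.*

*Proof.* Let $n_a$ grow, with the other exponents fixed. The lengths of the two outputs differ by $o(n_a)$, which gives the first statement. Let $x\ne\epsilon$ be the word of a site. For every $m$, the output of $f$ contains $\Omega(n_a)$ disjoint occurrences of $x^m$. Of these, $\Omega(n_a)$ survive in (2), so $x^m$ is a factor of a power of $X_a$. ∎

In the next three proofs, an inversion is written as in Definition 5, and we put $p=|x||y|$ and $N=pe$.

**Lemma 12.** *Condition (C) holds.*

*Proof.* Suppose that the roots of $x$ and $y$ are not conjugate. By Lemma 11, there is $m$ such that $x^m$ occurs in no power of $X_2$ and $y^m$ occurs in no power of $X_1$.

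The output of $\rho(n,n)$ contains $\Omega(n)$ disjoint occurrences of $y^m$, followed by $\Omega(n)$ disjoint occurrences of $x^m$. For large $n$, one of the former survives inside $X_2^n$ and one of the latter survives inside $X_1^n$. This reverses their order, which is impossible. ∎

**Lemma 13.** *If $g$ is a sublinear approximation for $d_h$, then (H) holds.*

*Proof.* Take $n_2=n$ and $n_1=(\lambda_2+2)n$. The number of letters before the inserted power of $x$ is at most

$$N(\lambda_1-1)n_1+N\lambda_2n_2+O(1)=|X_1|n_1-2Nn+O(1).$$

So the inserted powers of $y$ and of $x$ each occupy $\Omega(n)$ positions that also lie in the block $X_1^{n_1}$ of (2). There are only $o(n)$ mismatches. Hence, for large $n$, each power agrees with this block on an interval of length $p|X_1|$.

Both powers therefore follow the periodic continuation of the block. All inserted words have lengths divisible by $p$, so the two original patterns are equal. ∎

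**Lemma 14.** *Condition (S) holds.*

*Proof.* Suppose that a cycle $I$ has an inversion that is not periodic. By Lemma 4, the form of $I(n_1,n_2)$ has a factor

$$W(n_1,n_2)=y^{N(n_2+2)}\,\beta'\,x^{N(n_1+2)}\in\Gamma^*,$$

where $\beta'$ arises from $\beta$ by inserting words of lengths divisible by $p$. Deleting these insertions shows that $W(n_1,n_2)$ does not have period $p$. In an accepting path, each copy of $I(n_1,n_2)$ contributes its own occurrence of this factor.

Put $J(n_1,n_2)=I(n_1,n_2)\,I(0,0)^{e-1}$. The image of its input under $\mu$ is an idempotent that does not depend on $n_1,n_2$. Since $\mathcal G$ is trim, we can fix a prefix and a suffix that complete any sequence of such cycles to an accepting path. Let the sequence begin and end with $J(0,0)$. On every other cycle $J(n_1,n_2)$ of the sequence, the bimachine outputs a word

$$Z(n_1,n_2)=\gamma_0X^{n_1}\gamma_1Y^{n_2}\gamma_2,$$

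where $\gamma_0,\gamma_1,\gamma_2,X,Y$ are fixed. Write $Z_0=Z(0,0)$.

Fix $n_1,n_2,E$, and repeat $J(n_1,n_2)J(0,0)^E$ more and more often. Linearly many occurrences of $W(n_1,n_2)$ survive. Hence $W(n_1,n_2)$ is a factor of a power of $Z=Z(n_1,n_2)Z_0^E$.

The case $n_1=n_2=E=0$ shows that some power of $Z_0$ does not have period $p$. So the factors of period $p$ in powers of $Z_0$ have bounded length. It follows that there is a constant $C$ such that, for all $n_1,n_2$ and all large $E$, a factor of period $p$ in a power of $Z$ has at most $C$ letters outside the blocks $X^{n_1}$ and $Y^{n_2}$.

Choose $n_1\ge C+p$, then $n_2\ge C+n_1|X|+|Y|+p$. Finally choose $E$ so large that $Z_0^E$ is longer than $W=W(n_1,n_2)$. An occurrence of $W$ then meets at most one pair of blocks $X^{n_1},Y^{n_2}$.

The initial power of $y$ in $W$ shares at least $|Y|+p$ letters with $Y^{n_2}$, so this whole block has period $p$. The final power of $x$ comes later. It therefore misses $X^{n_1}$ and shares at least $p$ letters with $Y^{n_2}$. These three overlapping factors of period $p$ cover $W$, so $W$ has period $p$, a contradiction. ∎

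### 4.2 Finding Loops

A *window* is a nonempty interval of output positions. The morphism $\eta$ and the marks in the next lemma are needed only in Section 5.

**Lemma 15.** *Let $\eta$ be a morphism from sequences of transitions, possibly carrying marks from a finite set, to a finite monoid. One can compute $R_\eta$ with the following property.*

*Suppose that a subpath $I$ of an accepting path produces all the letters of $R_\eta$ given disjoint windows. Then $I$ contains consecutive loops $\Lambda_1,\dots,\Lambda_4$, with idempotent images under $\eta$, having sites $s_1,\dots,s_4$ of a common signature such that:*

1. *each $s_a$ has a nonempty word, and its pattern agrees with the output on one of the windows;*
2. *one of the windows lies between $s_a$ and $s_{a+1}$, for each $a\le3$.*

*Proof.* The *span* of a window is the shortest subpath producing all its letters. At any time, at most $2c$ of the windows contain both early and late letters. So each transition lies in at most $2c+b$ spans, and at least $R_\eta/(2c+b)$ spans are pairwise disjoint.

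Choose times separating these spans. Colour each pair of times by the first state, the parent map and the $\eta$-image of the subpath between them. Ramsey's theorem gives consecutive loops $K_1,\dots,K_r$ with the same state, parent map and idempotent $\eta$-image, each producing a whole window. We can make $r$ as large as needed by increasing $R_\eta$.

Use the notation of (1). A letter produced by $K_a$, with $1<a<r$, lies in $x_{a-1}x_a$ or in $x'_ax'_{a-1}$ for some fixed gap. Over all fixed gaps, the factors $x_1\cdots x_{r-1}$ and $x'_{r-1}\cdots x'_1$ form at most $2c$ intervals of the output. At most $4c$ windows straddle their ends. For large $r$, one interval therefore contains the windows of four loops $K_a$ whose indices differ by at least three.

Cut $K_1\cdots K_r$ into four products, each containing $K_{a-1}K_aK_{a+1}$ for one of these indices. Take the sites that correspond to the chosen interval. Both statements follow from (1). ∎

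Write $R_0$ for this constant when $\eta$ is trivial. We often use only $s_2$, which lies between two of the windows.

### 4.3 Constructing an Approximation

Assume statement 3 of Theorem 7. Note that (H) implies (C).

Let $v$ be a word whose letters have origins. Define $\mathrm{late}_t(i)$ as the number of positions $\le i$ that are late at time $t$, and $\mathrm{early}_t(i)$ as the number of positions $>i$ that are early at time $t$. Position $i$ is *$R$-crossed at $t$* if both numbers are at least $R$. Such positions form an interval $J_t(R)$.

A position is *$R$-crossed* if it is so at some time. An *$R$-zone* is a maximal interval of $R$-crossed positions. A *defect* is a position $i$ with $v[i]\ne v[i+P]$, and its window is $[i,i+P]$.

Put $R_1=2R_0+P$ and $K=(P+1)R_0$.

**Lemma 16.** *The output of an accepting path has fewer than $K$ defects that are $R_1$-crossed.*

*Proof.* Otherwise, $R_0$ of these defects have disjoint windows. Apply Lemma 15, and let $\Lambda_a$ run from time $t_{a-1}$ to time $t_a$. The pattern of $s_a$ does not have period $P$. By Lemma 6, $s_a$ belongs to no inversion.

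In particular, these are left sites, since otherwise $s_2$ would precede $s_1$. Moreover:

- (i) fewer than $R_0$ letters before $s_a$ have origin greater than $t_a$;
- (ii) fewer than $R_0$ letters after $s_a$ have origin at most $t_{a-1}$.

Indeed, if either statement failed, Lemma 15 applied to those letters would give a site forming an inversion with $s_a$.

Take one of the defects, $i$, whose window lies between $s_2$ and $s_3$. Let it be $R_1$-crossed at $t$. The letters between $s_2$ and $s_3$ have origins in $(t_1,t_3]$. If $t\le t_1$, all early letters after $i$ lie after $s_3$, contradicting (ii). If $t\ge t_3$, all late letters up to $i$ lie before $s_2$, contradicting (i). Hence $t_1<t<t_3$.

Now apply (i) to $s_1$ and (ii) to $s_4$. At least $R_0$ late letters lie between $s_1$ and $i$, and at least $R_0$ early letters lie between $i+P$ and $s_4$. All these letters are produced by the cycle $\Lambda_1\cdots\Lambda_4$. Lemma 15, applied on each side of $t$, gives two loops inside this cycle whose sites are inverted and enclose the window of $i$.

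By (1), the factor between $s_1$ and $s_4$ appears in the form of the cycle with no gap or separator. So this is an inversion of the cycle. By (S) and Lemma 6, the factor that it spans has period $P$. But that factor contains the window of a defect. ∎

Put $\ell=(2c+1)R_0P$. A *stretch* is an interval of at least $\ell$ positions containing no defect. It agrees with a unique pattern of period $P$. Say that two patterns *match* if they are shifts of each other when $d=d_l$, and if they are equal when $d=d_h$. This is an equivalence relation, and the two patterns of any inversion match.

**Lemma 17.** *All stretches contained in $J_t(R_1)$ have matching patterns.*

*Proof.* Assume that $J_t(R_1)$ is nonempty. Lemma 15 gives a loop after time $t$ with a site $s^-$ before this interval. It also gives a loop before time $t$ with a site $s^+$ after the interval. These two sites form an inversion.

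A stretch in $J_t(R_1)$ splits into at most $2c+1$ intervals, each entirely early or entirely late. One of these contains $R_0$ disjoint windows of length $P$. Lemma 15 gives a site $s$ inside the stretch whose pattern agrees with the output on one such window.

If the windows are early, $s$ forms an inversion with $s^-$. If they are late, it forms one with $s^+$. Its pattern thus has period $P$, so it is the pattern of the stretch, and it matches the patterns of $s^-$ and $s^+$. ∎

Call a word with origins *MSO-definable* from the input if it has boundedly many letters of each origin, and MSO formulas specify which letters exist, their labels and their order. The output of the lexicographically least accepting path is MSO-definable. This is because the relative order of two letters is found by following gaps along the path.

**Lemma 18.** *Let $v$ be MSO-definable from the input. For each $R$-zone $Z$, let $a_Z\le |v|-P+1$ be a position that is MSO-definable from $Z$. Obtain $v'$ from $v$ by setting*

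$$v'[i]=v\big[a_Z+((i-a_Z)\bmod P)\big]\qquad(i\in Z).$$

*Then the function mapping the input to $v'$ is effectively rational. If $Z$ contains no defect and $a_Z=\min Z$, then $v'$ agrees with $v$ on $Z$.*

*Proof.* The last statement is immediate. Let $m_t$ be the number of letters with origin at most $t$. At input position $t$ we output the letters of $v'$ at positions $m_{t-1}+1,\dots,m_t$. These have the form $i=m_t-\delta$ with $\delta$ bounded, so it suffices to define $v'[i]$ in MSO from $t$, for each $\delta$.

For every position $i$ we have

$$\mathrm{early}_t(i)-\mathrm{late}_t(i)=m_t-i.$$

So $i=m_t-\delta$ is the unique position at which this difference is $\delta$. If $\mathrm{late}_t(i)<R$, both counts are bounded. MSO can then recognise this case, locate $i$ and determine $v'[i]$.

Otherwise $i\in J_t(R)$. Its zone is the one containing $J_t(R)$, and so is definable from $t$. The letter $v'[i]$ depends only on this zone and on $(m_t-\delta)\bmod P$, which MSO can compute. ∎

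*Proof of $3\Rightarrow1$ in Theorem 7.* Let $v$ be the output of the least accepting path. Put $D=K(\ell+1)$ and $R=R_1+D$.

If $i$ is $R$-crossed at $t$, then $[i-D,i+D]\subseteq J_t(R_1)$, because each count changes by at most one per position. By Lemma 16, any $D$ consecutive positions of this interval contain a stretch. By Lemma 17, all stretches in the interval match. The intervals around two adjacent positions of a zone share a stretch. Consequently, all stretches that start in an $R$-zone $Z$ match each other, and they match every stretch inside $[\min Z,\min Z+D]$.

If $Z$ has no defect, put $a_Z=\min Z$. Otherwise let $a_Z$ be the first position, from $\min Z$ onwards, at which a stretch starts. Lemma 18 gives a rational function with output $v'$.

Only zones containing defects are changed. Together they consist of fewer than $K$ defects and fewer than $2K$ intervals without defects. An interval that is not a stretch costs at most $\ell$ substitutions.

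On a stretch, $v$ and $v'$ follow matching patterns. This costs nothing for $d_h$. For $d_l$ it costs at most $2P\le\ell$ edits, by deleting fewer than $P$ letters at one end and inserting as many at the other. Hence $d(v,v')\le K+2K\ell$. ∎

### 4.4 Deciding the Conditions

*Proof of Theorem 8.* We use the automaton of Proposition 3.

Whether a cycle has a nonempty word at signature $\sigma$ depends only on its state, its parent map, and which of the at most $2c$ letter blocks of its form are nonempty. This information has polynomial size and can be updated one transition at a time. So $\Lambda_\sigma$ has at most exponential length, and reachability tests compute any of its transitions in polynomial space. Traversing its substitutions with a constant number of pointers then gives $p_\sigma$ and any letter of $z_\sigma$.

We can also search, in nondeterministic polynomial space, for an accepting path or a cycle that contains:

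- a constant number of loops with given signatures and nonempty words;
- their sites in a given order;
- two different letters between given sites, at a distance divisible by a number $p$ given in binary.

To do so, we guess the path and store its current form with the brackets and the two chosen letters. Each block of other letters is replaced by its length modulo $p$. By Savitch's theorem, all the following tests are therefore in PSPACE.

*Testing (C).* Call $(\sigma,\tau)$ *inverted* if these are the signatures of an inversion of an accepting path. We check two statements.

1. For each inverted pair, $z_\sigma$ and $z_\tau$ have conjugate primitive roots.
2. For each $\sigma$ in an inverted pair, the factor between the $\sigma$-sites of any two consecutive loops has period $p_\sigma$.

Both follow from (C), by the proof of Lemma 6 and by (1). Conversely, suppose that $L$ has word $x\ne\epsilon$ at such a signature $\sigma$. Apply the second statement to $L^n\Lambda_\sigma^n$ followed by $L$. We obtain a word of period $p_\sigma$ containing $x^{n-1}$ and $z_\sigma^{n-1}$. For large $n$, this forces $x$ and $z_\sigma$ to have conjugate roots. The first statement now gives (C).

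*Testing (H), given (C).* Search for an accepting path with consecutive loops $L_1L_1'$ and later consecutive loops $L_2L_2'$. The first two have sites of signature $\sigma$, and these are preceded by sites of the last two, of signature $\tau$. We ask for one letter between the $\sigma$-sites and a different letter between the $\tau$-sites, at a distance divisible by $p=p_\sigma$.

If they exist, then by (1) the loops $L_1L_1'$ and $L_2L_2'$ form an inversion whose patterns agree with these letters. Both patterns have period $p$, so the inversion is not aligned. Conversely, given an inversion that is not aligned, replace each loop $L_a$ by $L_a^p\cdot L_a$. This inserts $x^p$ and $y^p$ between the required sites and shifts the patterns by multiples of $p$. So the search succeeds.

*Testing (S), given (C).* Check that $\beta$ has period $p=p_\sigma$ for every inversion of a cycle, where $\sigma$ is the signature of the site of $L_1$. This is necessary by Lemma 6.

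Conversely, if the inversion is not periodic, then $y^p\beta x^p$ does not have period $p$. Replace each $L_a$ by $p+1$ copies of itself, and choose the two outermost of the corresponding sites. They form an inversion spanning a word $y^p\beta'x^p$, which still does not have period $p$.

*Hardness.* Emptiness of the intersection of deterministic automata is PSPACE-hard [11]. Given such automata, build a two-way transducer that runs all of them on $w$. If they all accept, it maps $w\#a^nb^m$ to $b^ma^n$. If the intersection is empty, this is the empty function, which is rational. Otherwise (C) fails. ∎

## 5 Computing the Distance

Assume that $\mathrm{dist}_d(f)$ is finite, and fix $k$. A *$k$-edit* of an accepting path is a word obtained from its output by at most $k$ edits allowed in $d$. Substituted letters keep their origins, and inserted letters receive origin $1$. A $k$-edit is *$R$-clean* if none of its defects is $R$-crossed. For fixed $k$ and $R$, the existence of an $R$-clean $k$-edit is an MSO property of the path.

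**Proposition 19.** *One can compute $R$ such that $\mathrm{dist}_d(f)\le k$ if and only if every accepting path has an $R$-clean $k$-edit.*

*Proof.* Suppose that such edits exist, for some $R\ge P$. Choose the least accepting path and the least $R$-clean $k$-edit of it, in an MSO-definable order. Apply Lemma 18 with $a_Z=\min Z$. It shows that this edit is an effectively rational function of the input.

For the converse, we define $r_0\le\cdots\le r_K$, starting from $r_0=R_1$. Consider accepting paths with some output letters marked, each mark being recorded on the transition that produces the letter. Let $\Phi_\nu$ be the following MSO property:

> The marked letters are exactly the $r_\nu$-crossed defects, and the path has no $(r_\nu+k)$-clean $k$-edit.

Let $\eta_\nu$ be a morphism to a finite monoid recognising $\Phi_\nu$. Put

$$r_{\nu+1}=\max\{r_\nu,\;2K(R_{\eta_\nu}+b)\},\qquad R=r_K+k.$$

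Suppose that $g$ is rational, that $d(f,g)\le k$, and that some accepting path $\rho$ has no $R$-clean $k$-edit. By Lemma 16, there is $\nu<K$ such that every $r_\nu$-crossed defect of $\rho$ is also $r_{\nu+1}$-crossed. Mark these defects. Then $\Phi_\nu$ holds.

*Choosing loops.* Let $i$ be marked and $r_{\nu+1}$-crossed at $t$. After time $t$ there are $2K$ disjoint subpaths, each producing $R_{\eta_\nu}$ letters at positions $\le i$. Before time $t$ there are $2K$ disjoint subpaths, each producing that many letters at positions $>i$. Over all marks, this gives fewer than $2K$ families of $2K$ subpaths.

We can select one subpath from each family so that the selected ones are disjoint. To do so, repeatedly take the subpath that ends first, and discard its family and all subpaths that meet it. Each other family loses at most one member at each step.

Apply Lemma 15 in the selected subpaths. We obtain disjoint loops $L_1,\dots,L_r$ with idempotent images under $\eta_\nu$. Each belongs to an inversion, and each marked defect lies between the sites of an inversion formed by two of them.

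*Separating the marks from the defects of $g$.* All the paths $\rho(n_1,\dots,n_r)$ of Section 4.1 satisfy $\Phi_\nu$. By Lemma 16, the loops therefore carry no marks. On these paths, $g$ outputs the word (2). By Lemmas 6 and 11, each block $X_a^{n_a}$ has period $P$.

The position of a marked letter is an affine function of the exponents. The coefficient of $n_a$ is $N$ times the total length of the words at those sites of $L_a$ that precede the letter. Suppose that the letter is enclosed by the inversion of $L_a$ and $L_{a'}$, where $a<a'$. Then the coefficient of $n_a$ is less than $|X_a|$, and the coefficient of $n_{a'}$ is positive.

The position of $\gamma_m$ in (2) is also affine. Its coefficients are $|X_1|,\dots,|X_m|,0,\dots,0$. These differ from those of the marked letter at index $a$ if $m\ge a$, and at index $a'$ if $m<a$.

We can thus choose the exponents so that all marked positions are as far as we like from all the $\gamma_m$. Let $v$ and $u$ be the resulting outputs of $f$ and $g$. Then $u$ has no defect within distance $(k+3)(P+3)$ of a marked position.

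*Keeping only the useful edits.* Take at most $k$ edits that turn $v$ into $u$. Put two successive edits in the same cluster if at most $P$ unedited letters separate them. Keep the clusters containing an edit that destroys the window of a marked defect, and discard the others. Let $v''$ be the resulting $k$-edit.

Consider a window of length $P+1$ in $v''$. If a kept edit affects it, it reaches no other cluster. It is then a window of $u$ near a marked position, so it is not the window of a defect.

Otherwise it is a surviving window of $v$. It cannot be the window of a marked defect, for then it would survive all the edits and give a defect of $u$ near a marked position.

So every defect of $v''$ comes from a defect of $v$ that is not $r_\nu$-crossed. The edits increase each crossing count by at most $k$. Hence $v''$ is $(r_\nu+k)$-clean, contradicting $\Phi_\nu$. ∎

*Proof of Theorem 9.* Decide finiteness by Theorem 8. If the distance is finite, test the MSO condition of Proposition 19 for $k=0,1,2,\dots$ until it holds. This value is $\mathrm{dist}_d(f)$, and the first paragraph of that proof constructs a transducer attaining it. ∎

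## 6 Discussion and Conclusion

We have shown that the best one-way approximation of a regular function has either a computable constant error or a linear error. Theorems 7 and 8 also cover the longest common subsequence and Damerau–Levenshtein distances, since these are within a factor of two of $d_l$.

Theorem 9 extends to polyregular functions and to copyful streaming string transducers. A function close to a rational one has linear growth. In both models linear growth is decidable, and it effectively implies regularity [3, 10].

Our procedure for the exact distance is not elementary, and we do not know the complexity of that problem. Corollary 10 decides whether the distance to the sequential functions is finite, but does not compute it. It would also be interesting to find the least number of passes over the input that allows a bounded error.
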